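\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,array,float}
\usepackage{hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\Spin}[1]{\mathrm{Spin}(#1)}
\newcommand{\Sp}[1]{\mathrm{Sp}(#1)}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Herm}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem*{te*}{Theorem}
\newtheorem{pr}[te]{Proposition}
\newtheorem{co}[te]{Corollary}

\theoremstyle{definition}
\newtheorem{de}[te]{Definition}

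\theoremstyle{remark}
\newtheorem{re}[te]{Remark}

\begin{document}

\title[Volume growth of quaternionic and Cayley hyperbolic manifolds]{A gap in the volume growth\\ of quaternionic and Cayley hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every quotient of infinite volume of the quaternionic hyperbolic space $\HH H^n$, $n\geq 2$, has exponential volume growth of rate at least $2n+4$, more than half the rate $4n+2$ of $\HH H^n$ itself. The least possible rate is therefore of order $n$, while property (T) gives a bound of order $\sqrt n$. The estimate holds on all complete quaternion K\"ahler manifolds of negative scalar curvature and infinite volume, and for the Cayley hyperbolic plane it gives the rate $20$, out of $22$. The proof rests on a divergence inequality for $p$-harmonic functions. As an application, the diameters of the finite covers of a compact quaternionic hyperbolic manifold are asymptotically within a factor $4$ of the volume bound, in every dimension.
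\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among the symmetric spaces of negative curvature, the quaternionic hyperbolic spaces $\HH H^n$, $n\geq 2$, and the Cayley hyperbolic plane $\OO H^2$ are singled out by a theorem of B.~Kostant \cite{Ko}: their isometry groups have Kazhdan's property (T). Let $X$ be one of these spaces, with sectional curvature between $-4$ and $-1$. The volume of a ball of radius $r$ in $X$ grows like $e^{Qr}$, where $Q=4n+2$ and $Q=22$ respectively. In 1990 K.~Corlette \cite{Co1} deduced from Kostant's work a gap theorem for the quotients $M=\Gamma\backslash X$ by discrete groups of isometries. If $M$ has infinite volume, then the critical exponent of $\Gamma$ is at most $4n$, respectively $16$. Equivalently, the bottom $\lambda_0(M)$ of the spectrum of the Laplacian is at least $8n$, respectively $96$.

The critical exponent measures the size of $\Gamma$. The size of the quotient is measured by its growth rate
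\[
\omega(M)=\liminf_{r\to\infty}\frac1r\log\vol B(o,r),
\]
and one may ask how small $\omega(M)$ can be when $M$ has infinite volume. When $\Gamma$ is normal in a cocompact lattice, this is the question of how slowly an infinite quotient of the lattice can grow; see \cite{GH} for the general problem of comparing the growth of a group with that of its quotients. One always has $\omega(M)\leq Q$, and by a result of A.~Sambusetti \cite{Sam} the inequality is strict on every normal cover of a compact manifold other than the universal one.

In the opposite direction, the inequality $\omega(M)\geq 2\sqrt{\lambda_0(M)}$ of R.~Brooks (\cite{Br}, see also \cite{LW}) and Corlette's theorem give
\begin{equation}\label{eq:old}
\omega(M)\geq 2\sqrt{8n}\quad\text{for }\HH H^n,\qquad \omega(M)\geq 2\sqrt{96}=19.59\dots\quad\text{for }\OO H^2 .
\end{equation}
To our knowledge nothing better has been published, so that the least growth rate in the quaternionic case was located only between the orders $\sqrt n$ and $n$. No improvement of the bound on $\lambda_0$ can decide between them. Indeed, a cocompact lattice of $\Sp{n-1,1}$ has critical exponent $4n-2$, and the corresponding quotient of $\HH H^n$ has $\lambda_0=4(4n-2)$.

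We show that the correct order is $n$. The result concerns the neighborhoods $N_r(A)=\{\dist(\cdot,A)<r\}$ of arbitrary compact sets, and it covers finite and infinite volume at once (see Theorem~\ref{te:main}).

\begin{te*}
Let $X=\HH H^n$, $n\geq2$, and $\kappa=2n+4$, or let $X=\OO H^2$ and $\kappa=20$. There is a constant $c>0$, depending only on $X$, with the following property. If $M$ is the quotient of $X$ by a discrete group of isometries, $A\subset M$ is compact, $r>0$ and $\vol(M\setminus N_{2r}(A))\geq\vol(A)$, then
\begin{equation}\label{eq:main}
\vol N_r(A)\geq c\,e^{\kappa r}\vol(A).
\end{equation}
\end{te*}

In the quaternionic case the symmetry of $X$ is not used: Formula~\eqref{eq:main} holds on every complete quaternion K\"ahler manifold $M^{4n}$ with $\Ric=-4(n+2)$. For these manifolds the upper bound $\omega(M)\leq 4n+2$ is due to S.~Kong, P.~Li and D.~Zhou \cite{KLZ}.

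There are three consequences. The first is the gap announced in the title: either $M$ has finite volume, or $\omega(M)\geq\kappa>Q/2$ (Corollary~\ref{co:growth}). The second concerns compact quotients whose injectivity radius is bounded from below, for which
\begin{equation}\label{eq:diam}
\frac1Q\log\vol(M)-C\leq\diam(M)\leq\frac2\kappa\log\vol(M)+C .
\end{equation}
The left inequality is the comparison with a ball of $X$, and the right one is Corollary~\ref{co:diam}. The ratio $2Q/\kappa$ of the two coefficients is less than $4$ for all $n$, whereas estimating distances by the spectral gap, as in \cite{CGY}, gives a ratio of order $\sqrt n$. The third consequence is the translation of both statements to the coset spaces of a cocompact lattice (Corollary~\ref{co:cosets}).

We do not determine the exact infimum of $\omega(M)$. The theorem locates it within a factor less than $2$ for $\HH H^n$, and between $20$ and $22$ for $\OO H^2$. The exponent $\kappa$ agrees with \eqref{eq:old} for $\HH H^2$, and is larger in all the other cases.

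The proof uses two divergence formulas, both coming from the quaternionic or octonionic lines in the tangent spaces. The first is the scalar case of Corlette's Bochner formula \cite{Co2}. The second involves only the curvature of the line through the gradient. This curvature also governs the comparison theorem of \cite{KLZ}, and related integrations by parts on K\"ahler manifolds appear in the work of O.~Munteanu \cite{Mu}. We apply the two formulas to a $p$-capacitary potential, a device familiar from the proofs of geometric inequalities (see for instance \cite{AFM}). The new point is that, for a suitable $p$ of order $n$, they add up to the pointwise inequality of Proposition~\ref{pr:pointwise}. The last step is a weighted estimate in the manner of S.~Agmon \cite{Ag} and of P.~Li and J.~Wang \cite{LW}.

Section~\ref{sec:prelim} collects the linear algebra shared by the groups $\Sp n\cdot\Sp1$ and $\Spin9$. Section~\ref{sec:linear} reviews Corlette's formula and the spectral gap, and Section~\ref{sec:line} contains the second formula. The two are combined in Section~\ref{sec:pharm}, and the theorem is proved in Section~\ref{sec:main}. The recurring symbols are gathered in Table~\ref{tab:symbols}.

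\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|m{.72\textwidth}|}
\hline
\textbf{Symbol} & \textbf{Meaning}\\ \hline
$d$, $n$ & The dimension of $X$ is $dn$, with $d=4$, $n\geq2$, or $d=8$, $n=2$.\\ \hline
$\Herm$, $\sigma$ & The Hermitian endomorphisms, and $d$ times the projection onto them. See Definition~\ref{de:herm}.\\ \hline
$\LL(\xi)$ & $|\xi|^2$ times the projection onto the line through $\xi$. See \eqref{eq:L}.\\ \hline
$\xi$, $H$ & Gradient and Hessian of a function $u$.\\ \hline
$\nu$, $h$, $\rho$ & $\nu=\xi/|\xi|$, $h=H/|\xi|$ and $\rho=|\xi|^\alpha$.\\ \hline
$s,x,y$ and $z,w,b$ & Scalar and vector components of $h$. See \eqref{eq:components} and \eqref{eq:sigmanu}.\\ \hline
$\kappa,\gamma,\theta,\alpha,p,\mu$ & Constants depending on $d$ and $n$. See Table~\ref{tab:constants} and \eqref{eq:pmu}.\\ \hline
\end{tabular}
\caption{Recurring symbols.}\label{tab:symbols}
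\end{table}

\section{Preliminaries and conventions}\label{sec:prelim}

From now on $X$ is a complete connected Riemannian manifold of dimension $dn$, of one of the following two kinds.
\begin{itemize}
\item[($\HH$)] $d=4$, $n\geq2$, and $X$ is quaternion K\"ahler with $\Ric=-4(n+2)$. It carries a parallel bundle of endomorphisms, locally spanned by orthogonal almost complex structures $J_1$, $J_2$, $J_3=J_1J_2=-J_2J_1$.
\item[($\OO$)] $d=8$, $n=2$, and $X=\OO H^2$ with curvature between $-4$ and $-1$. Its $\Spin9$-structure is a parallel bundle of endomorphisms, locally spanned by nine anticommuting symmetric involutions $\I_1,\dots,\I_9$ (cf.~\cite{Fr}).
\end{itemize}
Endomorphisms are given the scalar product $\scal ST=\tr(S^*T)$, and $\xi\otimes\xi$ denotes the map $\eta\mapsto\scal\xi\eta\xi$.

\begin{de}\label{de:herm}
The bundle $\Herm$ of \emph{Hermitian endomorphisms} consists, in case ($\HH$), of the symmetric endomorphisms commuting with $J_1,J_2,J_3$. In case ($\OO$) it is spanned by $\Id,\I_1,\dots,\I_9$. We denote by $\sigma$ the orthogonal projection of the symmetric endomorphisms onto $\Herm$, multiplied by $d$.
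\end{de}

The operator $\sigma$ is parallel and self-adjoint, and in the two cases it is
\begin{equation}\label{eq:sigma}
\sigma(h)=h-\sum_{a=1}^3J_ahJ_a,\qquad\qquad \sigma(h)=\frac12\Big(\tr(h)\,\Id+\sum_{a=1}^9\tr(\I_ah)\,\I_a\Big).
\end{equation}
In both cases $\Herm$ contains $\Id$ and the squares of its elements. Set
\begin{equation}\label{eq:L}
\LL(\xi)=\sigma(\xi\otimes\xi).
\end{equation}

For a unit vector $\nu$, the endomorphism $\LL(\nu)$ is the orthogonal projection onto a $d$-dimensional subspace $L_\nu$ containing $\nu$, the \emph{line} through $\nu$, and $L_e=L_\nu$ for every unit vector $e\in L_\nu$. In case ($\HH$) this is clear, since $L_\nu$ is spanned by $\nu$ and the $J_a\nu$. In case ($\OO$), write $\nu=(\nu_1,\nu_2)\in\OO^2$ and use the matrices of the $\I_a$ listed in \cite[Section 5]{PP}. The numbers $\scal{\I_a\nu}\nu$ are then $|\nu_1|^2-|\nu_2|^2$ and the eight products $2\scal{\nu_1\epsilon}{\nu_2}$, where $\epsilon$ runs through the standard basis of $\OO$. Their squares add up to $1$. Hence $\I=\sum_a\scal{\I_a\nu}\nu\I_a$ is a traceless symmetric involution with $\scal{\I\nu}\nu=1$, and $\LL(\nu)=\frac12(\Id+\I)$. A unit vector $e\in L_\nu$ satisfies $\scal{\I e}e=1$, so it defines the same $\I$ by the equality case of the Cauchy--Schwarz inequality.

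In particular $\LL(\eta)\eta=|\eta|^2\eta$ for all $\eta$. If $\LL(\xi,\eta)$ is the symmetric bilinear map with $\LL(\xi,\xi)=\LL(\xi)$, polarization and the self-adjointness of $\sigma$ give
\begin{equation}\label{eq:polar}
2\LL(\xi,\eta)\eta+\LL(\eta)\xi=|\eta|^2\xi+2\scal\xi\eta\eta,\qquad\qquad \scal{\LL(\xi,\eta)}h=\scal{\sigma(h)\xi}\eta .
\end{equation}

A unit vector $\nu$ splits the tangent space orthogonally as $\RR\nu\oplus L'\oplus D$, where $L_\nu=\RR\nu\oplus L'$. Thus $\dim L'=d-1$ and $\dim D=d(n-1)$. For a symmetric endomorphism $h$ we write
\begin{equation}\label{eq:components}
h\nu=s\nu+z+w\quad(z\in L',\ w\in D),\qquad x=\tr_{L'}h,\qquad y=\tr_Dh ,
\end{equation}
so that $\tr h=s+x+y$.

\begin{pr}\label{pr:algebra}
There is a vector $b\in D$ such that
\begin{equation}\label{eq:sigmanu}
\sigma(h)\nu=(s+x)\nu+b,\qquad\qquad \scal{\sigma(h)}h\geq(s+x)^2+2|b|^2+\frac{y^2}{n-1}.
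\end{equation}
\end{pr}

\begin{proof}
If $S\in\Herm$ and $e\in L_\nu$ is a unit vector, then $d\scal{Se}e=\scal S{\LL(e)}=\scal S{\LL(\nu)}$ does not depend on $e$. Apply this to $S=\sigma(h)$ and to $S^2$. The block of $S$ on $L_\nu$ is then a scalar, equal to $\scal{S\nu}\nu=\scal{\LL(\nu)}h=s+x$, and this gives the first formula. Moreover $|Se|=|S\nu|$, so the $D$-component of $Se$ has length $|b|$. Finally $\tr S=d\tr h$, so the block of $S$ on $D$ has trace $dy$. Therefore
\[
d\scal{\sigma(h)}h=|S|^2\geq d(s+x)^2+2d|b|^2+\frac{d^2y^2}{d(n-1)} .\qedhere
\]
\end{proof}

Our convention for the curvature is $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$. If $\xi$ and $H$ are the gradient and the Hessian of a smooth function, the Ricci identity reads
\begin{equation}\label{eq:ricci}
(\nabla_UH)V-(\nabla_VH)U=R(U,V)\xi .
\end{equation}
We need two standard facts, where $\{e_i\}$ is an orthonormal basis of the tangent space and $e$ runs through an orthonormal basis of $L'$:
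\begin{equation}\label{eq:curv}
\sum_e\scal{R(e,\nu)\nu}e=-4(d-1),\qquad\qquad\text{and in case ($\HH$)}\quad\sum_iR(e_i,J_ae_i)=8nJ_a .
\end{equation}
On $\HH H^n$ and $\OO H^2$ they are read off the curvature tensor, the planes contained in a line having curvature $-4$. On a general quaternion K\"ahler manifold with our normalization, $R$ differs from the curvature tensor of $\HH H^n$ by a curvature tensor with values in $\mathfrak{sp}(n)$ (cf.~\cite{Sal} and \cite[Chapter 14]{Be}). The difference does not contribute to the first sum, by the Bianchi identity applied to $J_1\nu,J_2\nu,J_3\nu$. It does not contribute to the second, because $J_a$ is orthogonal to $\mathfrak{sp}(n)$.

Finally, $\Gamma$ is a discrete group of isometries of $X$ preserving $\Herm$, and $M=\Gamma\backslash X$. All isometries of $\HH H^n$ and $\OO H^2$ preserve $\Herm$. The group $\Gamma$ may be trivial and may have torsion. Functions and vector fields on $M$ are $\Gamma$-invariant objects on $X$, and integrals are taken over a fundamental domain. By a partition of unity, the divergence of a Lipschitz vector field with compact support in $M$ has integral zero. The letters $c,C$ denote positive constants depending only on $d$ and $n$, unless stated otherwise.

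\section{The linear case}\label{sec:linear}

The results of this section are known, and go back to \cite{Ko}, \cite{Co1} and \cite{Co2}. We include the proofs because the exact constants matter later.

\begin{pr}\label{pr:first}
Let $\xi$ and $H$ be the gradient and the Hessian of a smooth function on an open subset of $X$. Then
\begin{equation}\label{eq:first}
\dv\big(\sigma(H)\xi-(\tr H)\xi\big)=\scal{\sigma(H)}H-(\tr H)^2+d(d-2)(n-1)|\xi|^2 .
\end{equation}
\end{pr}

\begin{proof}
The left side equals $\scal{\sigma(H)}H-(\tr H)^2+\scal Z\xi$, where $Z=\sum_i\sigma(\nabla_{e_i}H)e_i-\nabla\tr H$.

In case ($\HH$), Formulas \eqref{eq:ricci} and \eqref{eq:curv} give
\[
\sum_i(\nabla_{e_i}H)e_i=\nabla\tr H-4(n+2)\xi,\qquad
\sum_i(\nabla_{e_i}H)J_ae_i=\frac12\sum_iR(e_i,J_ae_i)\xi=4nJ_a\xi .
\]
By \eqref{eq:sigma} we get $Z=-4(n+2)\xi+12n\xi=8(n-1)\xi$.

In case ($\OO$), the vector $Z$ is a linear function of the $3$-tensor $\nabla H$. This function vanishes on the tensors $\eta\otimes\eta\otimes\eta$, because $\LL(\eta)\eta=|\eta|^2\eta$, hence on all totally symmetric tensors. By \eqref{eq:ricci}, $\scal Z\xi$ is therefore a quadratic form in $\xi$ built from $R$ and $\sigma$. The isometry group is transitive on unit vectors, so $\scal Z\xi=c_0|\xi|^2$ for a constant $c_0$. We compute $c_0$ on a Busemann function, for which
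\[
|\xi|=1,\qquad H=\Id+\LL(\xi)-2\,\xi\otimes\xi,\qquad \tr H=22,\qquad\sigma(H)=8\,\Id+6\,\LL(\xi).
\]
The vector field in \eqref{eq:first} is then $-8\xi$, with divergence $-176$, while $\scal{\sigma(H)}H=260$. Thus $-176=260-484+c_0$ and $c_0=48$.
\end{proof}

\begin{co}\label{co:poincare}
Let $p\geq2$, and let $f\in W^{1,p}(M)$ be nonnegative. Assume that the volume of $\{f>0\}$ is finite and at most $\frac12\vol(M)$. Then
\[
\int_Mf^p\leq C_p\int_M|\nabla f|^p,
\]
where $C_p$ depends only on $d$, $n$ and $p$.
\end{co}

\begin{proof}
Since $\Id\in\Herm$, we have $\scal{\sigma(H)}H\geq(\tr H)^2/n$. Integrating \eqref{eq:first} for a smooth function $u$ with compact support in $M$, we obtain
\[
\int_M(\Delta u)^2\geq\lambda\int_M|\nabla u|^2,\qquad\lambda=d(d-2)n .
\]
By completeness the Laplacian is essentially self-adjoint on these functions. Hence $-\Delta$ has no spectrum in $(0,\lambda)$, and its kernel consists of the constants that lie in $L^2(M)$.

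Put $F=f^{p/2}\in W^{1,2}(M)$. By the Cauchy--Schwarz inequality, the projection of $F$ onto the kernel has squared norm at most $\frac12\int F^2$. Therefore
\[
\frac\lambda2\int_Mf^p\leq\int_M|\nabla F|^2\leq\frac{p^2}4\Big(\int_Mf^p\Big)^{1-2/p}\Big(\int_M|\nabla f|^p\Big)^{2/p}.\qedhere
\]
\end{proof}

\section{The line through the gradient}\label{sec:line}

In the usual Bochner formula the Ricci identity is traced over the whole tangent space. We now trace it only over the line containing the gradient. The derivative of this line is again expressed through $\sigma$, thanks to \eqref{eq:polar}.

\begin{pr}\label{pr:second}
With $\xi$ and $H$ as in Proposition~\ref{pr:first}, and $\LL=\LL(\xi)$,
\begin{equation}\label{eq:second}
\begin{split}
\dv\big(\LL H\xi-\scal\LL H\xi\big)={}&\tr(\LL H^2)+2|H\xi|^2-3\scal{\sigma(H)\xi}{H\xi}\\
&+\big(\scal{H\xi}\xi-\scal\LL H\big)\tr H-4(d-1)|\xi|^4 .
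\end{split}
\end{equation}
\end{pr}

\begin{proof}
We have $\nabla_U\LL=2\LL(\xi,HU)$. Choose an orthonormal basis $\{e_i\}$ of eigenvectors of $H$, take $\eta=e_i$ in the first identity of \eqref{eq:polar}, multiply by the eigenvalue and sum. This gives
\[
\sum_i(\nabla_{e_i}\LL)e_i=(\tr H)\xi+2H\xi-\sigma(H)\xi .
\]
Using also the second identity of \eqref{eq:polar}, we find
\[
\begin{split}
\dv(\LL H\xi)&=\scal{H\xi}\xi\tr H+2|H\xi|^2-\scal{\sigma(H)\xi}{H\xi}+\tr(\LL H^2)+\sum_i\scal{(\nabla_{e_i}H)\xi}{\LL e_i},\\
\dv(\scal\LL H\xi)&=2\scal{\sigma(H)\xi}{H\xi}+\scal\LL H\tr H+\scal\LL{\nabla_\xi H}.
\end{split}
\]
It remains to subtract the last terms of the two lines. Both vanish where $\xi=0$. Elsewhere, let $e$ run through an orthonormal basis of the line through $\xi$. By \eqref{eq:ricci} and \eqref{eq:curv} the difference is
\[
|\xi|^2\sum_e\scal{(\nabla_eH)\xi-(\nabla_\xi H)e}e=|\xi|^2\sum_e\scal{R(e,\xi)\xi}e=-4(d-1)|\xi|^4 .\qedhere
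\]
\end{proof}

Formulas \eqref{eq:first} and \eqref{eq:second} have different degrees of homogeneity, and we bring them to a common degree $\alpha$. On the set where $\xi\neq0$, put
\[
\nu=\xi/|\xi|,\qquad h=H/|\xi|,\qquad\rho=|\xi|^\alpha ,
\]
so that $\nabla\log|\xi|=h\nu$. Define $s,x,y,z,w,b$ by \eqref{eq:components} and \eqref{eq:sigmanu}. The vector fields in \eqref{eq:first} and \eqref{eq:second} are then $|\xi|^2Y_1$ and $|\xi|^4Y_2$, where
\begin{equation}\label{eq:Y}
Y_1=b-y\nu,\qquad Y_2=z-x\nu .
\end{equation}

\begin{co}\label{co:weighted}
Let $\tau=x+y+\alpha s$. Where $\xi\neq0$,
\begin{align}
\rho^{-1}\dv(\rho Y_1)&\geq d(d-2)(n-1)+\frac{y^2}{n-1}-xy-\tau y+2|b|^2+(\alpha-2)\scal bw,\label{eq:Y1}\\
\rho^{-1}\dv(\rho Y_2)&\geq-4(d-1)+\frac{x^2}{d-1}-\tau x+\alpha|z|^2+3|w|^2-3\scal bw .\label{eq:Y2}
\end{align}
\end{co}

\begin{proof}
By \eqref{eq:first}, the left side of \eqref{eq:Y1} equals
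\[
\scal{\sigma(h)}h-(s+x+y)^2+d(d-2)(n-1)+(\alpha-2)\big(\scal bw-sy\big).
\]
Now apply Proposition~\ref{pr:algebra}, and note that $(s+x)^2-(s+x+y)^2-(\alpha-2)sy=-xy-\tau y$.

By \eqref{eq:second}, the left side of \eqref{eq:Y2} equals
\[
\tr(\LL(\nu)h^2)+2|h\nu|^2-3s(s+x)-3\scal bw-x(s+x+y)-4(d-1)+(\alpha-4)\big(|z|^2-sx\big).
\]
Here $|h\nu|^2=s^2+|z|^2+|w|^2$. Moreover, summing over an orthonormal basis of $L'$,
\[
\tr(\LL(\nu)h^2)=|h\nu|^2+\sum_e|he|^2\geq|h\nu|^2+|z|^2+\frac{x^2}{d-1}.
\]
The terms in $s^2$ cancel, and $-3sx-x(s+x+y)-(\alpha-4)sx=-\tau x$.
\end{proof}

\section{The gradient of a $p$-harmonic function}\label{sec:pharm}

We now fix the constants as in Table~\ref{tab:constants}.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $x_0$ & $y_0$ & $\kappa$ & $\gamma$ & $\theta$ & $\alpha$\\ \hline
($\HH$) & $6$ & $2n-2$ & $2n+4$ & $(n-2)/2$ & $2/(5n-8)$ & $(3n-2)/2$\\ \hline
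($\OO$) & $14$ & $6$ & $20$ & $1$ & $1/10$ & $5$\\ \hline
\end{tabular}
\caption{The constants in the two geometries.}\label{tab:constants}
\end{table}

In both rows $\gamma\geq0$, $0<\theta\leq1$ and
\begin{equation}\label{eq:relations}
\begin{aligned}
x_0&=2(d-1),\qquad & y_0&=(d-2)(n-1),\qquad & \kappa&=x_0+y_0,\\
4\gamma&=y_0-2, & \theta(y_0+\gamma x_0)&=2, & \alpha&=3\gamma+2 .
\end{aligned}
\end{equation}
We further set
\begin{equation}\label{eq:pmu}
p=1+\frac\alpha{1+\theta},\qquad\mu=\frac{\theta^2\kappa}4 ,
\end{equation}
and we will use the inequalities
\begin{equation}\label{eq:ineqs}
p\geq2,\qquad p-1<\alpha\leq p,\qquad\mu\leq2,\qquad\mu\leq\theta+\frac1{n-1}.
\end{equation}
The first holds because $\alpha\geq2\geq1+\theta$. The inequality $\alpha\leq p$ amounts to $\theta(\alpha-1)\leq1$, and this product is $(3n-4)/(5n-8)$ or $2/5$. The last two are equalities in case ($\HH$) with $n=2$. In all other cases $\theta\kappa\leq4$, so that $\mu\leq\theta\leq1$.

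Recall that a function $u\in W^{1,p}_{\mathrm{loc}}$ is \emph{$p$-harmonic} if it is a weak solution of $\dv(|\nabla u|^{p-2}\nabla u)=0$. A bounded $p$-harmonic function has locally H\"older continuous gradient \cite{To}. It is therefore smooth where its gradient does not vanish, by elliptic regularity. On that set the equation reads
\begin{equation}\label{eq:pharm}
x+y+(p-1)s=0 .
\end{equation}

\begin{pr}\label{pr:pointwise}
Let $u$ be bounded and $p$-harmonic, and let $Y=Y_1+\gamma Y_2$. Where $\nabla u\neq0$,
\begin{equation}\label{eq:pointwise}
\dv(\rho Y)\geq\rho\,\big(\kappa+\mu|Y|^2\big).
\end{equation}
\end{pr}

\begin{proof}
Since $\alpha=(1+\theta)(p-1)$, Equation~\eqref{eq:pharm} gives $\tau=-\theta(x+y)$. Add $\gamma$ times \eqref{eq:Y2} to \eqref{eq:Y1}. The terms in $\scal bw$ cancel because $\alpha-2=3\gamma$, and the constant term is
\[
d\,y_0-(d-1)(y_0-2)=y_0+x_0=\kappa .
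\]
By \eqref{eq:Y} we have $|Y|^2=(y+\gamma x)^2+|b|^2+\gamma^2|z|^2$. Hence
\[
\rho^{-1}\dv(\rho Y)-\kappa-\mu|Y|^2\geq F(x,y)+(2-\mu)|b|^2+\gamma(\alpha-\mu\gamma)|z|^2+3\gamma|w|^2,
\]
where
\[
F(x,y)=\frac{\gamma x^2}{d-1}-xy+\frac{y^2}{n-1}+\theta(x+y)(y+\gamma x)-\mu(y+\gamma x)^2 .
\]
The last three terms of the inequality are nonnegative, since $\mu\leq2$ and $\alpha\geq2\gamma$. As for the quadratic form $F$, Relations \eqref{eq:relations} and \eqref{eq:pmu} give
\[
\begin{split}
\partial_xF(x_0,y_0)&=4\gamma-y_0+(2+\gamma\theta\kappa)-\gamma\theta\kappa=0,\\
\partial_yF(x_0,y_0)&=-2(d-1)+2(d-2)+(2+\theta\kappa)-\theta\kappa=0 .
\end{split}
\]
Thus $(x_0,y_0)$ lies in the kernel of $F$, and
\[
F(x,y)=\Big(\frac1{n-1}+\theta-\mu\Big)\Big(y-\frac{y_0}{x_0}\,x\Big)^2 ,
\]
which is nonnegative by \eqref{eq:ineqs}.
\end{proof}

Integration of \eqref{eq:pointwise} gives a spectral gap for the measure $|\nabla u|^\alpha\,d\!\vol$.

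\begin{pr}\label{pr:hardy}
Let $u$ be bounded and $p$-harmonic on an open set $\Omega\subset M$. For every Lipschitz function $\chi$ with compact support in $\Omega$,
\begin{equation}\label{eq:hardy}
\Big(\frac{\theta\kappa}2\Big)^2\int_\Omega\chi^2\,|\nabla u|^\alpha\leq\int_\Omega|\nabla\chi|^2\,|\nabla u|^\alpha .
\end{equation}
\end{pr}

\begin{proof}
We have to cut off the critical set of $u$. Let $\zeta:\RR\to[0,1]$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and put $\zeta_\varepsilon=\zeta(|\xi|/\varepsilon)$. This function is smooth on $\Omega$ and vanishes near the critical set. Its gradient is $\eta_\varepsilon\,h\nu$, where $0\leq\eta_\varepsilon\leq C$ and $\eta_\varepsilon=0$ outside $\{\varepsilon\leq|\xi|\leq2\varepsilon\}$.

We first check that
\begin{equation}\label{eq:finite}
\int_{\{\xi\neq0\}}\chi^2\rho\,|h|^2<\infty .
\end{equation}
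Estimates of this type are well known in $\RR^N$, cf.~\cite{DS}. Let $Y_0=h\nu-(\tr h)\nu$. By \eqref{eq:pharm} we have $\tr h=-(p-2)s$, so
\[
\scal{Y_0}{h\nu}=(p-1)s^2+|z|^2+|w|^2\geq0 .
\]
If $h^\perp$ is the block of $h$ on $\nu^\perp$, the usual Bochner formula gives
\[
\begin{split}
\rho^{-1}\dv(\rho Y_0)&=|h|^2-(\tr h)^2+\Ric(\nu,\nu)+(\alpha-2)\scal{Y_0}{h\nu}\\
&=\theta(p-1)^2s^2+\alpha\big(|z|^2+|w|^2\big)+|h^\perp|^2+\Ric(\nu,\nu)\geq c|h|^2-C .
\end{split}
\]
Integrate the divergence of $\chi^2\zeta_\varepsilon\rho Y_0$, and drop the nonnegative term containing $\nabla\zeta_\varepsilon$. Since $|Y_0|\leq C|h|$, we get
\[
c\int\chi^2\zeta_\varepsilon\rho|h|^2\leq C\int\chi^2\rho+C\int|\chi|\,|\nabla\chi|\,\zeta_\varepsilon\rho\,|h| .
\]
By Young's inequality the left side is bounded independently of $\varepsilon$, and \eqref{eq:finite} follows.

Now integrate the divergence of $\chi^2\zeta_\varepsilon\rho Y$. From \eqref{eq:pointwise} and $|Y|\leq C|h|$,
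\[
\int\chi^2\zeta_\varepsilon\rho\,\big(\kappa+\mu|Y|^2\big)\leq\int2|\chi|\,|\nabla\chi|\,|Y|\,\zeta_\varepsilon\rho+C\int_{\{0<|\xi|\leq2\varepsilon\}}\chi^2\rho\,|h|^2 .
\]
The last integral tends to zero with $\varepsilon$, by \eqref{eq:finite}. Since $2|\chi||\nabla\chi||Y|\leq\mu\chi^2|Y|^2+\mu^{-1}|\nabla\chi|^2$, and $\rho=0$ on the critical set, we obtain $\kappa\mu\int\chi^2\rho\leq\int|\nabla\chi|^2\rho$. This is \eqref{eq:hardy}.
\end{proof}

\begin{re}
In case ($\HH$) with $n=2$ we have $\gamma=0$ and $p=\alpha=2$, so only Corlette's formula and harmonic functions are involved. For large $n$ the weight $\gamma$ of the second formula is about $n/2$. The mixed term $-3\gamma\scal bw$ which it brings is cancelled by taking $\alpha$, and hence $p$, about $3n/2$. This is the reason for working with a nonlinear equation.
\end{re}

\section{The main inequality and its corollaries}\label{sec:main}

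We keep the assumptions of Section~\ref{sec:prelim} and the constants of Section~\ref{sec:pharm}. The following statement contains the theorem of the Introduction.

\begin{te}\label{te:main}
There is a constant $c>0$, depending only on $d$ and $n$, such that
\[
\vol N_r(A)\geq c\,e^{\kappa r}\vol(A)
\]
for every compact set $A\subset M$ and every $r>0$ with $\vol(M\setminus N_{2r}(A))\geq\vol(A)$.
\end{te}

\begin{proof}
We may assume $\vol(A)>0$ and, taking $c\leq e^{-3\kappa}$, also $r\geq3$. Let
\[
\delta=\dist(\cdot,A),\qquad B=\{\delta\geq2r\},\qquad\Omega=\{0<\delta<2r\},\qquad\Sigma=\{r-1<\delta<r\}.
\]

\emph{The potential.} Let $\mathcal A$ be the affine space of the functions in $W^{1,p}(M)$ which equal $1$ almost everywhere on $A$ and $0$ almost everywhere on $B$. They are all supported in the compact set $\{\delta\leq2r\}$. By truncation and the direct method, $\int|\nabla f|^p$ attains its minimum $E$ on $\mathcal A$ at a function $u$ with $0\leq u\leq1$. The first variation in the direction $f-u$ gives
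\begin{equation}\label{eq:flux}
\int_M|\nabla u|^{p-2}\scal{\nabla u}{\nabla f}=E\qquad\text{for all }f\in\mathcal A .
\end{equation}
In particular $u$ is $p$-harmonic on the preimage of $\Omega$ in $X$, as one sees by summing the $\Gamma$-translates of a test function.

\emph{Two bounds from the spectral gap.} We claim that
\begin{equation}\label{eq:apriori}
\vol(A)\leq CE,\qquad\qquad\int_M|\nabla u|^\alpha\leq CE .
\end{equation}
Let $t\in[0,1]$ be a median of $u$ if $M$ has finite volume, and let $t=0$ otherwise. If $\varphi$ is an increasing $C^1$ function on $[0,1]$, then $(\varphi(u)-\varphi(0))/(\varphi(1)-\varphi(0))$ belongs to $\mathcal A$. So \eqref{eq:flux} gives $\int\varphi'(u)|\nabla u|^p=(\varphi(1)-\varphi(0))E$. Since $-1<\alpha-p\leq0$ by \eqref{eq:ineqs}, it follows that for all $\varepsilon>0$
\begin{equation}\label{eq:level}
\int_M\big(|u-t|+\varepsilon\big)^{\alpha-p}|\nabla u|^p=E\int_0^1\big(|v-t|+\varepsilon\big)^{\alpha-p}\,dv\leq CE .
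\end{equation}
The two functions $f_\pm=\big((u-t)_\pm+\varepsilon\big)^{\alpha/p}-\varepsilon^{\alpha/p}$ satisfy the hypotheses of Corollary~\ref{co:poincare}, and $\int|\nabla f_\pm|^p\leq CE$ by \eqref{eq:level}. Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq:ualpha}
\int_M|u-t|^\alpha\leq CE .
\end{equation}
Now $|u-t|\geq1/2$ almost everywhere on one of the sets $A$, $B$, and $\vol(B)\geq\vol(A)$. This proves the first bound in \eqref{eq:apriori}. For the second, $\nabla u=0$ almost everywhere on $\{u=t\}$. Elsewhere, comparing $|\nabla u|$ with $|u-t|$, we have
\[
|\nabla u|^\alpha\leq|u-t|^\alpha+|u-t|^{\alpha-p}|\nabla u|^p .
\]
We conclude by \eqref{eq:ualpha} and by \eqref{eq:level} with $\varepsilon\to0$.

\emph{Decay of the gradient.} Put $\beta=\theta\kappa/2$ and $\delta'=\min(\delta,2r-\delta)$, and define
\[
\chi=\begin{cases}
0&\text{where }\delta'\leq1,\\
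e^{2\beta}(\delta'-1)&\text{where }1\leq\delta'\leq2,\\
e^{\beta\delta'}&\text{where }2\leq\delta'\leq r-1,\\
e^{\beta(r-1)}&\text{where }\delta'\geq r-1 .
\end{cases}
\]
This is a Lipschitz function with compact support in $\Omega$. Almost everywhere, the function $\beta^2\chi^2-|\nabla\chi|^2$ is at least $-e^{4\beta}$ on $\{\delta'\leq2\}$, is nonnegative on $\{\delta'>2\}$, and equals $\beta^2e^{2\beta(r-1)}$ on $\Sigma$. By Proposition~\ref{pr:hardy} its integral against $|\nabla u|^\alpha$ is not positive. With \eqref{eq:apriori}, this gives
\begin{equation}\label{eq:decay}
\int_\Sigma|\nabla u|^\alpha\leq Ce^{-\theta\kappa r}E .
\end{equation}

\emph{Conclusion.} Apply \eqref{eq:flux} to the function equal to $1$ on $\{\delta\leq r-1\}$, to $r-\delta$ on $\Sigma$, and to $0$ on $\{\delta\geq r\}$. We get $E\leq\int_\Sigma|\nabla u|^{p-1}$. Since $\alpha=(1+\theta)(p-1)$, H\"older's inequality and \eqref{eq:decay} yield
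\[
E^{1+\theta}\leq\vol(\Sigma)^\theta\int_\Sigma|\nabla u|^\alpha\leq C\vol(\Sigma)^\theta\,e^{-\theta\kappa r}E .
\]
By \eqref{eq:apriori} we have $E\geq c\vol(A)>0$. Therefore $\vol(\Sigma)\geq c\,e^{\kappa r}\vol(A)$, and $\Sigma\subset N_r(A)$.
\end{proof}

For $o\in M$, denote by $v(o)$ the volume of the closed ball of radius $1$ centered at $o$.

\begin{co}\label{co:growth}
If $M$ has infinite volume, then $\vol B(o,r)\geq c\,v(o)\,e^{\kappa r}$ for all $o\in M$ and $r>1$. In particular, a discrete group $\Gamma$ of isometries of $\HH H^n$, $n\geq 2$, with $\omega(\Gamma\backslash\HH H^n)<2n+4$ is a lattice, and so is a discrete group $\Gamma$ of isometries of $\OO H^2$ with $\omega(\Gamma\backslash\OO H^2)<20$.
\end{co}

\begin{proof}
Let $A$ be the closed unit ball at $o$. The complement of a bounded set has infinite volume, so Theorem~\ref{te:main} applies for every radius. Moreover $N_{r-1}(A)\subset B(o,r)$.
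\end{proof}

\begin{co}\label{co:diam}
If $M$ has finite volume, then for all $o,o'\in M$
\[
\dist(o,o')\leq\frac2\kappa\,\log\frac{\vol(M)}{\min(v(o),v(o'))}+C .
\]
The coefficient $2/\kappa$ is $1/(n+2)$ in case \textup{($\HH$)} and $1/10$ in case \textup{($\OO$)}.
\end{co}

\begin{proof}
We may assume that $v(o)\leq v(o')$ and $\dist(o,o')=2r+2$ with $r>0$. If $A$ is the closed unit ball at $o$, the closed unit ball at $o'$ does not meet $N_{2r}(A)$. Theorem~\ref{te:main} then gives $\vol(M)\geq c\,e^{\kappa r}v(o)$.
\end{proof}

Finally, let $X$ be $\HH H^n$ or $\OO H^2$, let $\Lambda$ be a cocompact lattice in its isometry group, and fix $o\in X$. For $g\in\Lambda$ put $|g|=\dist(o,go)$. The number of elements with $|g|\leq r$ is of order $e^{Qr}$.

\begin{co}\label{co:cosets}
There are positive constants $c',C'$, depending only on $\Lambda$ and $o$, such that the following holds for every subgroup $\Gamma\subset\Lambda$.
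\begin{enumerate}
\item If $\Gamma$ has infinite index, then for all $r\geq0$ the elements with $|g|\leq r$ represent at least $c'e^{\kappa r}$ cosets $\Gamma g$. In particular, every infinite quotient group of $\Lambda$ has growth rate at least $\kappa$ for the length induced by $|\cdot|$.
\item If $\Gamma$ has finite index, then every coset $\Gamma g$ contains an element of length at most $\frac2\kappa\log[\Lambda:\Gamma]+C'$.
\end{enumerate}
\end{co}

\begin{proof}
The unit balls of $M=\Gamma\backslash X$ project onto unit balls of the compact space $\Lambda\backslash X$. Hence their volumes have a positive lower bound independent of $\Gamma$.

Let $K$ be a closed ball centered at $o$, of radius $r_0$, whose $\Lambda$-translates cover $X$. The ball of radius $r-r_0$ about the image of $o$ in $M$ is covered by the images of the sets $gK$ with $|g|\leq r$. Each image has volume at most $\vol(K)$ and depends only on $\Gamma g$. So (1) follows from Corollary~\ref{co:growth} for $r>r_0+1$, and for the remaining $r$ after decreasing $c'$.

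For (2), the least length of an element of $\Gamma g$ is the distance in $M$ between the images of $o$ and $go$. Since $\vol(M)=[\Lambda:\Gamma]\vol(\Lambda\backslash X)$, the bound is given by Corollary~\ref{co:diam}.
\end{proof}

\end{document}
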